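# Exact Geometrical Interpretation of Electromagnetism on an Embedded Space-Time: Five Dimensions Fail and Six Suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shearing interpretation of electromagnetism is re-examined without a weak-field expansion and without an ansatz for the metric. In the 5-dimensional (5D) model of Kim and Kim the space-time is a hypersurface, and the Lorentz force is recovered only at leading order. We prove that no 5D metric makes this exact near a point where the field is source-free and not null. We then prove a converse of Kaluza's theorem. For generic fields and for the Coulomb field, the Lorentz force law forces the metric to be a shearing along a Killing vector, in any dimension and signature, provided the extra dimensions carry a non-degenerate metric. In five dimensions this yields the cylinder condition and the constancy of the scalar field. In six dimensions we find all such metrics that contain the space-time as a submanifold. For one of them the Lorentz force is exact, the charge-to-mass ratio equals the slope along the 5th axis, and the reduced Einstein–Hilbert action gives the Einstein–Maxwell equations to all orders.

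## I. Introduction

The theory of Kaluza [1] and Klein [2] describes a charged particle by a geodesic of

$$d\bar s^2=g_{ab}dx^adx^b\pm\phi^2(dx^4+A_adx^a)^2 . \tag{1}$$

If nothing depends on $x^4$ (the cylinder condition) and $\phi$ is constant, the geodesics project onto solutions of the Lorentz force equation of $g_{ab}$. Both conditions are put in by hand, and the 5D vacuum equations then require $F_{ab}F^{ab}=0$ [3]. Moreover, $g_{ab}$ is not the metric induced on the hypersurfaces of constant $x^4$.

Kim and Kim [4] took such a hypersurface to be the observed space-time, with metric $g_{ab}+A_aA_b$. They read the potential as a shearing of the 5D manifold, and the charge-to-mass ratio as the slope $dx^4/d\tau$. Their 4-acceleration is the Lorentz force plus two correction terms, and their field equations are derived to second order in the potential.

Two other works come close to our questions. Minguzzi [5] noted that, within (1) and under the cylinder condition, the Lorentz law requires constant $\phi$. Li [6] showed that the directions orthogonal to $\partial_4$ in (1) are tangent to a submanifold only if $F_{ab}=0$, and concluded that the theory lacks a space-time. Both arguments start from (1). The higher-dimensional treatments of test particles that we know [7, 8] also assume the form of the metric. A different construction, the Eisenhart–Duval lift [9, 10], adds two dimensions and has been applied to relativistic charges [11].

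Here we treat the metric as unknown. We ask which geometries give the exact Lorentz force, and which of these contain the space-time. Section II sets up the problem. Section III excludes five dimensions. Section IV derives the shearing form and classifies the 6D solutions. Sections V and VI give the exact motion and field equations. Section VII discusses experimental implications, and section VIII concludes. The longer derivations are in the appendices.

Roman indices refer to the space-time, whose signature is $(+---)$, and a bar marks higher-dimensional quantities. As in [4], $G=c=1$ and $\mu_0=16\pi$. We use $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\mathrm{Ric}(Y,Z)=\mathrm{tr}\,[X\mapsto R(X,Y)Z]$. All fields are smooth and all statements are local.

## II. Design of the model

From now on $g$ is the *observed* metric on the space-time $M$. We work in a region where $F=dA$ does not vanish. The matrix $F^a{}_b$, also written $F$, has eigenvalues $\pm\mathcal E$ and $\pm\mathrm i\mathcal B$. The field is *null* where $\mathcal E=\mathcal B=0$.

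Let $P$ be a $D$-dimensional manifold with a metric $\bar g$ of any signature, and let $\pi:P\to M$ be a submersion. The set of points over one event is a *fibre*. We write $\underline X=\pi_*X$, and call $X$ *vertical* if $\underline X=0$. We call $P$ a **lift** if two conditions hold.

1. Whenever the projection of a geodesic is time-like and future-directed, its 4-velocity obeys
$$\nabla_uu=\kappa Fu, \tag{2}$$
where $\kappa=q/m$ is a constant that may depend on the geodesic.
2. Through each point of $P$ pass two geodesics with the same $u$, with $Fu\neq0$, and with different $\kappa$.

The second condition says that charge is independent of 4-velocity. A **slice** is a 4D submanifold of $P$ that $\pi$ maps isometrically onto $M$. An exact version of the picture in [4] would be a lift with a slice. No symmetry of $\bar g$ is assumed.

The tensor

$$\Phi(X,Y)=\nabla_X\underline Y-\pi_*\bar\nabla_XY \tag{3}$$

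is symmetric, and $\Phi(X,X)$ is the acceleration of the projected geodesic with tangent $X$. Appendix A shows that every lift carries two 1-forms $\theta$ and $\psi$ such that

$$\Phi(X,X)=\theta(X)F\underline X+2\psi(X)\underline X, \tag{4}$$

$$(\bar\nabla_X\theta)(X)=2\psi(X)\theta(X),\qquad \kappa=\theta(X)/|\underline X| . \tag{5}$$

At every point, $\theta$ is non-zero on some vertical vector. By (4) the fibres are totally geodesic.

Put $\omega=d\theta$ and $\Psi(X,Y)=(\bar\nabla_X\psi)(Y)-\psi(X)\psi(Y)$. The integrability condition of (4), derived in appendix B, is

$$\begin{aligned}\pi_*\bar R(Y,X)X={}&R(\underline Y,\underline X)\underline X-\tfrac34\omega(Y,X)F\underline X-\theta(X)(\nabla_{\underline Y}F)\underline X\\&+\tfrac12\theta(X)(\nabla_{\underline X}F)\underline Y+\tfrac12\theta(Y)(\nabla_{\underline X}F)\underline X\\&+\tfrac14\theta(X)F^2\big[\theta(Y)\underline X-\theta(X)\underline Y\big]\\&+\Psi(X,X)\underline Y+\big[\Psi(X,Y)-2\Psi(Y,X)\big]\underline X .\end{aligned} \tag{6}$$

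For a vertical vector $V$ it reduces to

$$\pi_*\bar R(Y,V)V=\big[\Psi(V,V)-\tfrac14\theta(V)^2F^2\big]\underline Y . \tag{7}$$

## III. Obstruction in five dimensions

**Result 1.** *Suppose that $\nabla^cF_{cd}=0$ and $F$ is not null at some event. Then no 5D lift has a slice over any neighbourhood of that event.*

Einstein's equations are not used, so the result holds for every $g$. The derivation relies on the following fact from appendix A.

(∗) Let $\zeta$ be a vector and $\alpha,\beta$ covectors. If $\alpha(X)FX+\beta(X)X$ is a multiple of $\zeta$ for every null $X$, then $\alpha=\beta=0$.

Assume that a slice exists, and identify it with $M$. Let $N$ be its unit normal, $\epsilon=\bar g(N,N)$, and let $\mathrm{II}$ be its second fundamental form. Put $\zeta=\pi_*N$, $\theta_N=\theta(N)$ and $\psi_N=\psi(N)$.

*The slice is totally geodesic.* For tangent $X$, equation (3) gives $\Phi(X,X)=-\mathrm{II}(X,X)\zeta$. By (4) and (∗), both $\theta$ and $\psi$ vanish on tangent vectors. Hence $\theta_N\ne0$. Equation (5) becomes $\theta_N\mathrm{II}(X,X)=0$, so $\mathrm{II}=0$ and $\bar\nabla_XN=0$. Therefore

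$$\nabla_X\zeta=\Phi(X,N)=\tfrac12\theta_NFX+\psi_NX . \tag{8}$$

Thus $\zeta$ is a conformal Killing vector. Since $F\neq0$, it is non-zero on a dense open set, where we now work.

*The function $\theta_N$ is constant.* A vector with $\mathcal L_\zeta g=2\psi_Ng$ obeys the standard identity

$$\nabla^2_{X,Z}\zeta=R(X,\zeta)Z+X(\psi_N)Z+Z(\psi_N)X-g(X,Z)\nabla\psi_N .$$

Comparing it with the derivative of (8) gives

$$\tfrac12X(\theta_N)FZ+\tfrac12\theta_N(\nabla_XF)Z=R(X,\zeta)Z+Z(\psi_N)X-g(X,Z)\nabla\psi_N . \tag{9}$$

Define a symmetric operator on the slice by $SX=\bar R(X,N)N$. The Codazzi equation gives $\bar R(N,X)X=\epsilon\,g(SX,X)N$. For tangent $X$ we also have

$$\Psi(X,X)=0,\qquad\Psi(X,N)=X(\psi_N),\qquad\omega(N,X)=-2X(\theta_N),$$

the last by the polarized form of (5). Set $Y=N$ in (6), and eliminate $R$ by (9) with $Z=X$:

$$\epsilon\,g(SX,X)\,\zeta=X(\theta_N)FX+2\big[X(\psi_N)-\Psi(N,X)\big]X-g(X,X)\nabla\psi_N . \tag{10}$$

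For null $X$ the last term drops out. By (∗), $\theta_N$ is constant and $\Psi(N,X)=X(\psi_N)$. What remains of (10) says that $\nabla\psi_N=\lambda\zeta$ and $S=-\epsilon\lambda$ for some function $\lambda$.

*A constraint on the current.* With $\mathcal F=\tfrac12\theta_NF$, equation (9) reads

$$(\nabla_X\mathcal F)Z=R(X,\zeta)Z+\lambda\big[g(Z,\zeta)X-g(X,Z)\zeta\big]. \tag{11}$$

In particular $\nabla_\zeta\mathcal F=0$. Now use (6) with $X=N$ and $Y$ tangent:

$$-\epsilon\lambda Y=R(Y,\zeta)\zeta-2(\nabla_Y\mathcal F)\zeta-\mathcal F^2Y+\Psi(N,N)Y-\lambda g(Y,\zeta)\zeta .$$

Eliminating $R(Y,\zeta)\zeta$ by (11) leaves

$$(\nabla_Y\mathcal F)\zeta+\mathcal F^2Y=\nu Y \tag{12}$$

for a scalar $\nu$. The choice $Y=\zeta$ shows that $\nu$ is an eigenvalue of $\mathcal F^2$. So $4\nu/\theta_N^2$ equals $\mathcal E^2$ or $-\mathcal B^2$. Since $\mathrm{tr}F^2=2(\mathcal E^2-\mathcal B^2)$, the trace of (12) gives

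$$\big|\zeta^d\nabla^cF_{cd}\big|=|\theta_N|\,(\mathcal E^2+\mathcal B^2). \tag{13}$$

By continuity (13) holds on the whole slice. Where the current vanishes it forces $\mathcal E=\mathcal B=0$, which proves Result 1.

Neither hypothesis can be dropped. Let $\zeta$ be a Killing vector of constant norm, with flow $\varphi_t$. Take $\bar g=g+(dx^4)^2$ and $\pi(x,x^4)=\varphi_{x^4}(x)$. Since $\nabla_\zeta\zeta=0$, the tangent $v$ of a projected geodesic obeys $\nabla_vv=2\dot x^4\nabla_v\zeta$. This is a lift for $F=2\nabla\zeta$, and $x^4=0$ is a slice.

A twisting unit time-like $\zeta$ gives a non-null field with a current. The metric $2x\,du\,dv-x^{-1/2}(dx^2+dy^2)$ with $\zeta=\partial_v$ gives the source-free null field $du\wedge dx$.

## IV. Construction of the model

### A. The shearing is forced

A non-null field has two real null eigenvectors $l$ and $n$. We call the field **generic** if, on a dense open set,

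$$\mathcal E\mathcal B\ne0,\qquad\big(l(\mathcal B),n(\mathcal B)\big)\neq(0,0),\qquad\nabla_nl\not\parallel l,\qquad\nabla_ln\not\parallel n . \tag{14}$$

These are open conditions on $F$ and $\nabla F$ at a point. The rotating Kerr–Newman field satisfies them. There $\mathcal E+\mathrm i\mathcal B\propto(r-\mathrm ia\cos\vartheta)^{-2}$. The last two conditions say that the Newman–Penrose coefficients $\tau$ and $\pi$ are non-zero, and both are proportional to $a\sin\vartheta$ [12].

By a **Coulomb field** we mean $F\propto r^{-2}dt\wedge dr$ on a metric $B(r)dt^2-dr^2/B(r)-r^2d\Omega^2$ with $B>0$. This includes the Minkowski, Schwarzschild and Reissner–Nordström metrics.

**Result 2.** *Let the field be generic or Coulomb. Let $P$ be a lift of any dimension whose fibres inherit a non-degenerate metric. Then there are coordinates $(x^a,y^I)$, with $\pi(x,y)=x$, in which*

$$d\bar s^2=w(y)\,g_{ab}dx^adx^b+h_{IJ}(y)\big(dy^I+\xi^I(y)A\big)\big(dy^J+\xi^J(y)A\big). \tag{15}$$

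*Here $A=A_adx^a$, and $\xi$ is a non-vanishing Killing vector of $h$ with $\xi(w)=0$. For a generic field, the fibres are automatically non-degenerate if $D\le7$ or if $\bar g$ has fewer than four time-like directions.*

The derivation is in appendix C. It also gives $w\theta=\bar g(\xi,\cdot)$ and $\psi=-dw/2w$.

The reverse implication is the classical one (compare [7]). In (15) the quantity $q=\bar g(\xi,X)$ is conserved along geodesics. The Euler–Lagrange equation for $x^a$ is $\nabla_v(wv)=qFv$, where $v=\underline X$. Hence $w|v|$ is constant, and (2) holds with $\kappa=q/(w|v|)$.

Some restriction on the field is needed in Result 2. For a static magnetic field in flat space-time, $k\,dt^2-d\vec x^{\,2}+(dy+A)^2$ is a lift for every constant $k\neq0$.

Result 2 has three consequences, all under its hypotheses.

*Converse of Kaluza's theorem.* For $D=5$, choose $y$ so that $\xi=\partial_y$. Then $w$ and $h$ are constant. Up to an overall constant, $\bar g$ is (1) with constant $\phi$. The cylinder condition therefore follows from the Lorentz force law.

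*Thiry's constraint holds in every dimension.* The fibres are totally geodesic, so (7) gives

$$\overline{\mathrm{Ric}}(V,V)=\mathrm{Ric}_h(V,V)+4\Psi(V,V)+\tfrac14\theta(V)^2F_{cd}F^{cd}.$$

For $V=V^I(y)\partial_I$, only the factor $F_{cd}F^{cd}$ depends on $x$. So $\bar g$ can be an Einstein metric only if $F_{cd}F^{cd}$ is constant. Constraints of this type are known for a prescribed ansatz [3, 13]. Here no ansatz has been made.

*A slice requires a second time.* The submanifold $y=\sigma(x)$ is a slice exactly when

$$(w-1)\,g+h(D\sigma,D\sigma)=0,\qquad D\sigma^I=d\sigma^I+\xi^IA . \tag{16}$$

If $h$ were definite, the second term would be semi-definite, forcing $w=1$ and $D\sigma=0$. In coordinates with $\xi=\partial_y$ this makes $A$ a gradient, contrary to $F\ne0$. Thus $h$ is indefinite, and $\bar g$ has at least two time-like directions.

### B. The 6D manifold

**Result 3.** *Under the hypotheses of Result 2, every 6D lift with a slice has the form*

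$$d\bar s^2=w(x^4)\,g_{ab}dx^adx^b+2\,dx^4\,\eta+U(x^4)\,\eta^2,\qquad\eta=dx^5+A_adx^a, \tag{17}$$

*with $w(0)=1$ and $U(0)=0$. The slice is $x^4=x^5=0$. Conversely, for every $g$ and $F$, (17) is a lift with this slice. If a slice passes through every point, then $w\equiv1$ and $U\equiv0$.*

To see this, choose fibre coordinates $(z,y)$ with $\xi=\partial_y$. Then $w$ and $h$ depend only on $z$. The second term in (16) has rank at most 2, so $w=1$ on the slice. The image of $D\sigma=(dz,\,dy+A)$ must then lie in a null line of $h$.

Suppose that $dz\ne0$ somewhere on the slice. There $dy+A=\lambda\,dz$, where $h_{zz}+2h_{zy}\lambda+h_{yy}\lambda^2=0$. Since $h$ is non-degenerate, $\lambda$ is locally a function of $z$. Taking $d$ gives $F=0$, which is excluded.

So $z$ is constant on the slice, say $z=0$. Because $dy+A$ cannot vanish on an open part of the slice, $h_{yy}(0)=0$, and hence $h_{zy}(0)\ne0$. By the implicit function theorem, a shift of $y$ by a function of $z$ removes $h_{zz}$. A reparametrization of $z$ sets $h_{zy}=1$, and a gauge transformation moves the slice to $y=0$. This is (17).

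We also found that $w=1$ and $\bar g(\xi,\xi)=0$ at every point of a slice, which gives the last statement. The converse holds because (17) is a case of (15) and induces $g$ on $x^4=x^5=0$.

Together, Results 1 and 3 show that **six is the least dimension** for any field with a source-free, non-null point. The potential is still a shearing, but the sheared direction $\partial_5$ is null on the space-time. That is why no term $A_aA_b$ enters the induced metric. The slice is not orthogonal to the fibres, so there is no conflict with [6].

The member $w\equiv1$, $U\equiv0$ is the Eisenhart–Duval metric [9–11], which Result 3 thus characterizes. Below we take $w\equiv1$ and keep $U$ free.

## V. Projection of 6D geodesic

Put $e=\dot x^5+A_a\dot x^a$. The geodesic Lagrangian is $\frac12g_{ab}\dot x^a\dot x^b+\dot x^4e+\frac12Ue^2$, and its equations are

$$\frac{d}{ds}\big(\dot x^4+Ue\big)=0,\qquad\dot e=\tfrac12U'e^2,\qquad\nabla_{\dot x}\dot x=\big(\dot x^4+Ue\big)F\dot x . \tag{18}$$

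The last equation keeps $g(\dot x,\dot x)$ constant, so we may take the proper time $\tau$ of the slice as the affine parameter. Then

$$\frac{d^2x^a}{d\tau^2}+\Gamma^a{}_{bc}u^bu^c=\frac qm\,F^a{}_bu^b,\qquad\frac qm=\frac{dx^4}{d\tau}+Ue . \tag{19}$$

There are no correction terms, whatever the size or gauge of the potential. Since $U(0)=0$, the relation $q/m=dx^4/d\tau$ holds for every geodesic where it meets $x^4=0$. This relation was a postulate in [4], and here it is a consequence.

The particle-thread of [4] becomes a sheet filling the fibre over the particle. We let the sheet flow with $e=0$, a condition that (18) preserves. All its portions then have the same projection and the same constant slope $dx^4/d\tau=q/m$. Also $d\bar s=d\tau$ along them, so they are time-like for any charge-to-mass ratio.

## VI. Field equations and the energy-momentum tensor

Let $H_a=\partial_a-A_a\partial_5$ be the directions orthogonal to the fibres. Appendix D gives, without approximation,

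$$\bar R=R-\tfrac14U\,F_{cd}F^{cd}+U'', \tag{20}$$

$$\bar G(H_a,H_b)=G_{ab}+8\pi U\,T^{\langle\mathrm{EM}\rangle}_{ab}-\tfrac12U''g_{ab},\qquad\bar G(H_a,\partial_5)=-\tfrac12U\,\nabla^cF_{ca}, \tag{21}$$

where $16\pi T^{\langle\mathrm{EM}\rangle}_{ab}=\frac14g_{ab}F_{cd}F^{cd}-F_{ac}F_b{}^c$.

For $U\equiv0$ the field drops out of the curvature scalar. However, a slice requires only $U(0)=0$. We therefore choose

$$U(x^4)=\cos(x^4/\ell)-1 \tag{22}$$

with any length $\ell$, and write $\langle\cdot\rangle$ for the average over one period. Then $\langle U\rangle=-1$ and $\langle U''\rangle=0$. Since $|\det\bar g|=|\det g|$, the 6D Einstein–Hilbert action per unit fibre area is

$$-\frac1{16\pi}\int\langle\bar R\rangle\sqrt{-g}\,d^4x=-\frac1{16\pi}\int\Big(R+\tfrac14F_{cd}F^{cd}\Big)\sqrt{-g}\,d^4x . \tag{23}$$

This is the Einstein–Maxwell action, with the correct relative sign and no cosmological term.

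Let the matter be a dust of sheets, with $\bar T=\rho\,X\otimes X$ and $X=u^aH_a+(q/m)\partial_4$. Its relevant components are

$$\bar T(H_a,H_b)=\rho u_au_b=T^{\langle\mathrm M\rangle}_{ab},\qquad\bar T(H_a,\partial_5)=\rho u_a\frac{dx^4}{d\tau}=J_a .$$

So the electric current is the mass flow along the 5th axis. Varying $g_{ab}$ and $A_a$ selects the averages of the $(H_a,H_b)$ and $(H_a,\partial_5)$ components of $\bar G=8\pi\bar T$. By (21) these are

$$G_{ab}=8\pi\Big[T^{\langle\mathrm M\rangle}_{ab}+T^{\langle\mathrm{EM}\rangle}_{ab}\Big],\qquad\nabla^cF_{ca}=16\pi J_a . \tag{24}$$

Equations (24) hold to all orders, and the metric in them is the one induced on the slice. The total energy-momentum tensor is gauge invariant, and the term $A_aJ_b+J_aA_b$ of [4] is absent. Its conservation agrees with (19). In [4], by contrast, the undeformed metric is sourced by matter alone, so the Bianchi identity leaves no room for momentum exchange between matter and field.

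As in Klein's theory, the other components of $\bar G=8\pi\bar T$ are not imposed. Section IV A shows that, for the fields considered there, no lift with non-degenerate fibres satisfies all the vacuum equations unless $F_{cd}F^{cd}$ is constant.

## VII. Experimental implications

By (24), the space-time outside a static spherical charge is the Reissner–Nordström one. The deflection angles computed in [4] contain the charge term $-3\pi Q^2/r_0^2$ for that metric and $-8\pi Q^2/r_0^2$ for the 5D model, where $r_0$ is the distance of closest approach. The present model gives the first value. It also has neither of the two extra terms in the 4-acceleration.

These deviations therefore test the number of dimensions rather than the shearing picture itself. By Result 1, every 5D geodesic model that uses the induced metric and carries arbitrary charges must depart from the Lorentz law in a Coulomb field. The 6D model never does.

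## VIII. Conclusion and further research

The picture proposed in [4] has three parts: a space-time that is a submanifold, a potential that is a shearing, and a charge-to-mass ratio that is a slope. We have shown that it cannot be exact in five dimensions for source-free, non-null fields, and that it is exact in six. For generic and Coulomb fields, the shearing follows from the Lorentz force law. In six dimensions the slope relation and the second time follow once a slice is required.

Several questions remain. Result 2 does not classify the lifts of special fields, such as null or magnetostatic ones. The function $U$ is chosen and is not determined by an equation of motion. The stability of modes outside the family (17), and the global structure of its two-time geometry, have not been studied. The extension to non-Abelian forces is also open.

## Appendix A: The forms $\theta$ and $\psi$

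For every complex $\mu$, the matrix $F-\mu$ has rank at least 2. For $\mu=0$ this holds because a non-zero antisymmetric form has even rank. For $\mu\neq0$ the kernel is totally null, so its dimension is at most 2.

*Proof of (∗).* The hypothesis is polynomial in $X$, so it extends to complex null vectors. Suppose $\alpha\ne0$. The complex null vectors in $\ker\alpha$ that are not multiples of $\zeta$ span $\ker\alpha$, and $\beta$ vanishes on them. So $\beta=-\mu\alpha$ for some $\mu$.

Then $(F-\mu)X$ is a multiple of $\zeta$ for every null $X$ with $\alpha(X)\ne0$. These vectors span the whole space, so $F-\mu$ has rank at most 1, a contradiction. Hence $\alpha=0$, and $\beta=0$ follows.

*Proof of (4) and (5).* Along a geodesic with tangent $X$, put $v=\underline X$. Equation (2) says

$$\Phi(X,X)=\nabla_vv=\kappa|v|Fv+\Big(\frac{d}{ds}\ln|v|\Big)v .$$

Hence $\Phi(X,X)\wedge v=\kappa|v|\,Fv\wedge v$ on an open set of vectors $X$. So $\kappa|v|$ is a rational function of $X$, homogeneous of degree 1. In lowest terms, its denominator divides every component of $Fv\wedge v$.

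By the rank bound, these components vanish together only on a set of complex codimension at least 2. The denominator is therefore constant, and $\kappa|v|=\theta(X)$ is linear.

The same argument applied to $[\Phi(X,X)-\theta(X)Fv]\wedge v=0$ gives (4), with $\frac{d}{ds}\ln|v|=2\psi(X)$. The forms $\theta$ and $\psi$ solve an injective linear system with smooth coefficients, so they are smooth. Constancy of $\kappa=\theta(X)/|v|$ gives (5) on an open set of $X$, and hence for all $X$. Condition 2 of section II gives a vertical vector on which $\theta\neq0$.

## Appendix B: The curvature identity

Define the connection $\nabla'_XY=\bar\nabla_XY+\psi(X)Y+\psi(Y)X$. Let $\Phi'$ be (3) computed with it. Equations (4) and (5) become

$$\Phi'(X,Y)=\tfrac12\big[\theta(X)F\underline Y+\theta(Y)F\underline X\big],\qquad(\nabla'_X\theta)(Y)=\tfrac12\omega(X,Y).$$

The Ricci identity for $\pi_*$ reads

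$$\pi_*R'(Y,X)X=R(\underline Y,\underline X)\underline X-(\nabla'_Y\Phi')(X,X)+(\nabla'_X\Phi')(Y,X).$$

The two derivatives are

$$\begin{aligned}(\nabla'_Y\Phi')(X,X)={}&\tfrac12\omega(Y,X)F\underline X+\theta(X)(\nabla_{\underline Y}F)\underline X\\&+\tfrac12\theta(X)\theta(Y)F^2\underline X+\tfrac12\theta(X)^2F^2\underline Y,\\(\nabla'_X\Phi')(Y,X)={}&-\tfrac14\omega(Y,X)F\underline X+\tfrac12\theta(Y)(\nabla_{\underline X}F)\underline X+\tfrac12\theta(X)(\nabla_{\underline X}F)\underline Y\\&+\tfrac34\theta(X)\theta(Y)F^2\underline X+\tfrac14\theta(X)^2F^2\underline Y .\end{aligned}$$

The curvatures of the two connections are related by

$$\bar R(Y,X)X=R'(Y,X)X+\Psi(X,X)Y+[\Psi(X,Y)-2\Psi(Y,X)]X .$$

Combining these equations gives (6).

## Appendix C: Derivation of Result 2

We derive a linear equation for the projected inverse metric. This device is borrowed from the metrizability problem of projective geometry [14].

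### 1. The projected inverse metric

For a vector $\nu$ on $M$, define $\nu^\uparrow$ on $P$ by $\bar g(\nu^\uparrow,X)=g(\nu,\underline X)$. Put $K\nu=\pi_*\nu^\uparrow$. The operator $K$ is symmetric, and it is invertible exactly when the fibre is non-degenerate. Let $\hat\theta$ and $\hat\psi$ be the projections of the vectors $\bar g$-dual to $\theta$ and $\psi$. Our aim is to show that $K$ is a scalar and that $\hat\theta=\hat\psi=0$.

The symmetries of the Riemann tensor imply that

$$g\big(\mu,\pi_*\bar R(\nu^\uparrow,X)X\big)\ \text{ is symmetric in }\mu,\nu. \tag{C1}$$

By (7), $K$ therefore commutes with $F^2$.

Choose a null eigenframe $Fe_i=f_ie_i$ with $e_1=l$, $e_2=n$, and with $e_4$ equal to minus the complex conjugate of $e_3$. The eigenvalues are $f_1=-f_2=\mathcal E$ and $f_3=-f_4=\mathrm i\mathcal B$. A prime exchanges $1\leftrightarrow2$ and $3\leftrightarrow4$, and we normalize $g(e_i,e_j)=\delta_{ij'}$. Subscripts denote scalar products with the frame, and $\gamma_{kij}=g(\nabla_{e_k}e_i,e_j)$. There is no summation.

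The operator $F^2$ has different eigenvalues on the planes $\{1,2\}$ and $\{3,4\}$. So $K_{ij}=0$ when $i$ and $j$ belong to different planes. Put $\Delta=K_{12}-K_{34}$.

Since $\Phi$ is the covariant derivative of $\pi_*$, we have $(\nabla_XK)_{ij}=g(e_i,\Phi(X,e_j^\uparrow))+(i\leftrightarrow j)$. Inserting (4),

$$(\nabla_XK)_{ij}=\big[2\psi(X)-\tfrac12(f_i+f_j)\theta(X)\big]K_{ij}+\underline X_i\big(\hat\psi_j-\tfrac12f_i\hat\theta_j\big)+\underline X_j\big(\hat\psi_i-\tfrac12f_j\hat\theta_i\big). \tag{C2}$$

For $i$ and $j$ in different planes and $\underline X=e_k$, this is algebraic:

$$\gamma_{kij}(K_{ii'}-K_{jj'})-\gamma_{kij'}K_{jj}-\gamma_{kji'}K_{ii}=\delta_{ki'}\big(\hat\psi_j-\tfrac12f_i\hat\theta_j\big)+\delta_{kj'}\big(\hat\psi_i-\tfrac12f_j\hat\theta_i\big). \tag{C3}$$

We use two further consequences of (C2).

(a) If $K_{ii}$ vanishes on an open set, then (C2) with $j=i$ and $\underline X=e_{i'}$ gives $\hat\psi_i=\frac12f_i\hat\theta_i$.

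(b) Let $V$ be vertical with $\theta(V)=1$. The operator $V-2\psi(V)$ multiplies $K_{ij}$ by the *weight* $-\frac12(f_i+f_j)$. Suppose a linear relation, with coefficients constant on the fibre, holds among quantities of distinct weights. Applying the operator repeatedly gives a Vandermonde system, so each term vanishes separately.

### 2. Generic fields

Set $k=j$ in (C3). The right-hand side vanishes. The three terms on the left have the distinct weights $0$, $-f_j$ and $-f_i$. By (b),

$$\gamma_{jij'}K_{jj}=0 .$$

For $j=1,2$, the last two conditions in (14) say that $\gamma_{jij'}\ne0$ for some $i\in\{3,4\}$. Hence $K_{11}=K_{22}=0$.

For $i\in\{1,2\}$, the equation $dF(e_i,e_4,e_3)=0$ reads

$$e_i(f_3)=(f_i-f_3)\gamma_{3i4}-(f_i+f_3)\gamma_{4i3}. \tag{C4}$$

By (14) the left-hand side is non-zero for some $i$. The coefficients $\gamma_{3i4}$ and $\gamma_{4i3}$ are complex conjugates, so both are non-zero. Hence $K_{33}=K_{44}=0$.

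Now (a) applies to every index, and (C3) with $k=j'$ becomes

$$\gamma_{j'ij}(K_{ii'}-K_{jj'})=\tfrac12(f_i-f_j)\hat\theta_i . \tag{C5}$$

Multiply (C4) by $\Delta$ and use (C5) for $j=3$ and $j=4$. The two terms cancel, so $e_i(f_3)\Delta=0$ and $\Delta=0$. Then (C5) gives $\hat\theta=0$, and (a) gives $\hat\psi=0$. By continuity these conclusions hold everywhere.

If the scalar $K$ vanished at a point, the vectors $\nu^\uparrow$ would span a totally null 4-space. That requires four time-like and four space-like directions. This proves the last sentence of Result 2.

### 3. Coulomb fields

Here $f_3=f_4=0$ and $f_1\propto r^{-2}$. Put $\chi=\nabla\ln r$, whose components $\chi_1,\chi_2$ are non-zero. For $i\in\{1,2\}$ and $j\in\{3,4\}$ we have $\gamma_{kij}=\chi_i\delta_{kj'}$. Taking $k=j$, $k=i'$ and $k=j'$ in (C3) gives

$$K_{jj}=0,\qquad\hat\theta_j=\hat\psi_j=0,\qquad\hat\psi_i=\chi_i\Delta+\chi_{i'}K_{ii}.$$

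Since $K$ is invertible, we may put $w=1/K_{34}$. The $(3,4)$ component of (C2) gives $dw=-2w\psi$. The $(1,2)$ component shows that $w\Delta$ depends only on $t$ and $r$, with

$$e_i(w\Delta)=w\big(\hat\psi_i+\tfrac12f_i\hat\theta_i\big).$$

Next apply (C1) and (6) with $\mu,\nu$ in the $(t,r)$ plane. Take $X$ with $\theta(X)=0$ and with $v=\underline X\neq0$ tangent to the spheres. Then $Fv=0$ and $(\nabla_vF)v=g(v,v)F\chi$. The operator $R(\cdot,v)v$ is a scalar on the $(t,r)$ plane, because the Hessian of $r$ is proportional to $g$ there.

The only term that is not manifestly symmetric is $\frac12g(v,v)\,g(\mu,F\chi)\,g(\nu,\hat\theta)$. Hence $\hat\theta\parallel F\chi$, that is, $f_i\hat\theta_i=2\beta\chi_i$ for some function $\beta$. Therefore

$$\frac{e_i(w\Delta)}{w\chi_i}=\Delta+\beta+\frac{\chi_{i'}}{\chi_i}K_{ii}.$$

The difference of these equations for $i=1$ and $i=2$ relates quantities of weights $0$, $-f_1$ and $f_1$. By (b), $K_{11}=K_{22}=0$. Then (a) gives $\beta=\Delta$, so $e_i(w\Delta)=2\chi_iw\Delta$. It follows that

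$$w\Delta=Cr^2,\qquad w\hat\theta=C'r^3\partial_t,$$

where $C$ is a constant and $C'$ is a non-zero multiple of it.

Finally take $X=e_1^\uparrow$, for which $\underline X=K_{12}e_1$ and $K_{12}\neq0$. Let $\theta^\sharp$ be the vector dual to $\theta$. Equations (3)–(5) and (a) give

$$g(e_1,\nabla_X\hat\theta)=g\big(e_1,\Phi(X,\theta^\sharp)\big)+(\bar\nabla_X\theta)(X)=\big(\hat\psi_1-\tfrac12f_1\hat\theta_1\big)\hat\theta_1+2\psi(X)\hat\theta_1=2\psi(X)\hat\theta_1 .$$

Hence $g(e_1,\nabla_{e_1}(w\hat\theta))=0$. Since $\partial_t$ is a Killing vector, this reads $C'e_1(r^3)\,g(e_1,\partial_t)=0$. So $C=0$. Again $K$ is a scalar and $\hat\theta=\hat\psi=0$.

### 4. The coordinates

In both cases write $K=1/w$. Equation (C2) gives $dw=-2w\psi$. The vectors $H_a=w\,\partial_a^\uparrow$ are orthogonal to the fibres and project onto $\partial_a$. They satisfy $\bar g(H_a,H_b)=wg_{ab}$, and $H_a(w)=0$ because $\hat\psi=0$.

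Define $\xi$ by $\bar g(\xi,\cdot)=w\theta$. It is vertical because $\hat\theta=0$, and it is a Killing vector by (5). Its flow preserves $\pi$ and $\bar g$, so $\xi(w)=0$ and $[\xi,H_a]=0$.

For vertical $V$,

$$\bar g(\bar\nabla_{H_a}H_b,V)=w\,g\big(\partial_b,\Phi(H_a,V)\big)=w\big[\tfrac12\theta(V)F_{ba}+\psi(V)g_{ab}\big].$$

Thus $[H_a,H_b]=-F_{ab}\xi$, and the four vectors $Z_a=H_a+A_a\xi$ commute. Choose coordinates $(x^a,y^I)$ with $Z_a=\partial_a$. Then $w$ and $\xi^I$ depend only on $y$.

The fibres are totally geodesic, so $(\mathcal L_{H_a}\bar g)(V,V)=0$. The same holds for $A_a\xi$, because $A_a$ is constant on each fibre. The fibre metric $h_{IJ}$ is therefore independent of $x$. With $H_a=\partial_a-A_a\xi$, this is (15).

## Appendix D: The Einstein tensor

We recover the usual Kaluza–Klein curvature formula from (6). For (17) with $w\equiv1$,

$$\psi=0,\qquad\theta=dx^4+U\eta,\qquad\omega=U'dx^4\wedge\eta+UF .$$

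Write $X=v^aH_a+V$. The trace of (6) over the directions $H_a$ is

$$\mathrm{Ric}(v,v)-\tfrac34U\,g(Fv,Fv)-\theta(V)v^d\nabla^cF_{cd}+\tfrac14\theta(V)^2F_{cd}F^{cd}.$$

The trace over the fibre directions is $\mathrm{Ric}_h(V,V)+\frac14U\,g(Fv,Fv)$. Its second term follows from (7) and $\bar g(\xi,\xi)=U$. The mixed term vanishes because the fibres are totally geodesic. Adding the two traces,

$$\overline{\mathrm{Ric}}(X,X)=\mathrm{Ric}(v,v)-\tfrac12U\,g(Fv,Fv)-\theta(V)v^d\nabla^cF_{cd}+\tfrac14\theta(V)^2F_{cd}F^{cd}+\mathrm{Ric}_h(V,V).$$

The metric $h=2dx^4dx^5+U(dx^5)^2$ has curvature scalar $U''$, and $\theta(\partial_5)=U$. Equations (20) and (21) follow.
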